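# Differential game logic is complete relative to a first-order oracle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Platzer's one-pass uniform substitution calculus for differential game logic (dGL) is known to be complete for formulas without game symbols, relative to an oracle logic that can already express all of dGL. We remove both restrictions. With one explicit axiom for differential equations and one for game symbols, every valid formula is derivable from a single valid sentence of first-order real arithmetic with uninterpreted symbols. The sentence and the derivation are computable from the formula. For polynomial terms, it suffices to have an oracle for ∃\*∀\* sentences, or one for sentences with a single unary predicate. Both bounds are optimal.

## 1. Introduction

### Known results

Platzer [1] proves that one-pass uniform substitution gives a sound and relatively complete calculus for dGL. His completeness theorem [1, Theorem 13] says that every valid formula *without game symbols* is provable from the tautologies of any *differentially expressive* logic $L$. This hypothesis has two parts:

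- **(E1)** Every dGL formula has an equivalent in $L$.
- **(E2)** These equivalences are provable for differential equation modalities.

The same hypothesis appears in [2, 3] and in the recent three-player extension [7]. It is strong, since dGL is strictly more expressive than the whole dynamic logic of hybrid systems [2].

The best later results that I know are due to Abou El Wafa and Platzer. They axiomatize differential equations by fixpoints and prove dGL complete relative to its ODE-free fragment [4, 5]. This discharges (E2), but the oracle still satisfies (E1). They obtain arithmetical completeness for a variant in which the players' choices are rational, and they point out that equivalent translation into the assertion language cannot work for full dGL [5]. They also prove oracle-free completeness for a robust reachability fragment of hybrid systems [6].

### New results

A formula is *first-order* if it has no modalities. It may contain uninterpreted predicate and function symbols, and it is interpreted over $\mathbb R$.

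Section 2 defines a recursively enumerable calculus $\mathsf K$. It consists of the game axioms and one-pass substitution of [1], first-order logic with real-closed field arithmetic, and two further axioms. The solution axiom Sol replaces assumption (E2). The monotonicity axiom Mon is used only for game symbols.

A formula is *local* if each of its game symbols acts on a declared finite set of variables. Every formula of [1] is local, because [1] works with a finite set of variables.

**Theorem 1.** The calculus $\mathsf K$ is sound. From any local dGL formula $\varphi$ one can compute a first-order sentence $\Phi$ and a $\mathsf K$-derivation of $\varphi$ from the single additional axiom $\Phi$, such that $\Phi$ is valid if and only if $\varphi$ is valid. In particular, $\mathsf K$ is complete relative to first-order validity, game symbols included.

This oracle is far from satisfying (E1). It cannot even express "$n$ is a natural number": interpreting all symbols trivially would make $\mathbb N$ semialgebraic. Up to equivalence, it is a proper fragment of every oracle logic allowed in [1].

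Call a formula *polynomial* if its terms are polynomials with rational coefficients. Predicate and game symbols are still allowed.

**Theorem 2.** For local polynomial formulas, $\mathsf K$ is complete relative to either of the following classes of valid polynomial first-order sentences:

- **(a)** those with prefix $\exists^*\forall^*$;
- **(b)** those with just one predicate symbol, which is unary.

It is not complete relative to those with prefix $\forall^*\exists^*$, nor relative to those without predicate symbols.

The method also covers the differential hybrid games of [1, Section 4], for which [1] proves only soundness. Let $L_c$ be first-order logic extended by formulas $\langle\kappa\rangle A$, where $A$ is atomic and $\kappa$ is one differential equation or differential game with first-order constraints.

**Theorem 3.** For local formulas, with differential games allowed, $\mathsf K$ without Sol is complete relative to $L_c$.

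Theorem 3 is the analogue for games of the completeness of differential dynamic logic relative to its continuous fragment [8].

These results weaken the language of the oracle, not its degree of undecidability. Indeed, Theorem 1 shows that first-order validity over $\mathbb R$ with uninterpreted symbols is many-one equivalent to dGL validity.

### Method and credit

We give each dGL formula a predicate symbol as its name. We then find finitely many first-order statements that determine the meanings of the relevant names, and that become provable when uniform substitution replaces the names by the formulas.

The difficulty is to say in first-order terms that a loop denotes the *least* fixpoint. We use a game in which two copies of the loop race each other. Its fixpoint equation is the stage comparison equation of Moschovakis [9]. The idea of recovering a least fixpoint from an arbitrary solution of such an equation, when well-foundedness is elementary, is due to Sato [10].

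Well-founded relations also appear in semantic reductions for fixpoint logics; see [11]. There they are unknowns to be synthesized. Here they must be defined in dGL and justified inside the calculus, for arbitrarily nested games.

## 2. The logic and the calculus

### Syntax and semantics

We use the syntax and semantics of [1]:

$$\varphi::=\theta\ge\eta\mid p(\theta_1,\dots,\theta_k)\mid\neg\varphi\mid\varphi\wedge\psi\mid\exists x\,\varphi\mid\langle\alpha\rangle\varphi,$$

$$\alpha::=a\mid x:=\theta\mid x'=\theta\,\&\,\psi\mid{?\psi}\mid\alpha\cup\beta\mid\alpha;\beta\mid\alpha^*\mid\alpha^d .$$

Function symbols denote smooth functions, predicate symbols denote arbitrary relations, and game symbols denote monotone operators on sets of states. In a given interpretation, $[\![\varphi]\!]$ is the set of states satisfying $\varphi$, and $[\![\alpha]\!](Z)$ is Angel's winning region for the goal $Z$. In particular, $[\![\alpha^*]\!](Z)$ is the least fixpoint of $Y\mapsto Z\cup[\![\alpha]\!](Y)$.

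As usual, terms may contain rational constants. Differential equations are explicit, so their right-hand sides contain no differentials or differential variables. Letters such as $x,y,z$ also denote tuples.

Proofs need fresh variables, as they do in [1], so we allow a countably infinite supply. A *local* game symbol $a$ has a finite tuple $x$ as its *footprint*, much like the action symbols of [5]. It is interpreted by a monotone operator $G$ on subsets of $\mathbb R^{|x|}$:

$$\omega\in[\![a]\!](Z)\iff\omega(x)\in G(\{d:\omega[x\mapsto d]\in Z\}).\tag{1}$$

A formula of [1] over the finite variable set $\mathbf V$ is read with all footprints equal to $\mathbf V$. This does not change its validity. Game symbols without a footprint are *global*. They act on all variables and serve as placeholders in axioms.

### Uniform substitution

The semantic free and bound variable sets of [1] are not computable. We use computable supersets, as [1] permits.

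- The free variables of a term are those occurring in it, together with $x'$ for each $x$ inside a differential.
- Connectives and quantifiers are treated as usual.
- $\mathrm{BV}(\alpha)$ consists of the variables that $\alpha$ assigns, the variables $x,x'$ of its differential equations, and the footprints of its game symbols. A global symbol contributes all variables.
- $\mathrm{Var}(\alpha)$ consists of $\mathrm{BV}(\alpha)$ and the free variables of the right-hand sides, tests and domains of $\alpha$.
- $\mathrm{FV}(\langle\alpha\rangle\varphi)=\mathrm{Var}(\alpha)\cup\mathrm{FV}(\varphi)$.

Rule US infers $\sigma\varphi$ from $\varphi$, where $\sigma$ is applied by the one-pass algorithm of [1, Fig. 2]. It commutes with all operators. It replaces $p(\theta)$ by the formula $\sigma p(\cdot)$ with $\sigma\theta$ inserted at the dots, and treats function symbols likewise. It is defined under two conditions:

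1. No free variable of such a replacement is bound where the symbol occurs.
2. No free variable of an argument is bound at its dot.

We never substitute for local game symbols.

Rule US is sound, and so is its version for instantiating locally sound rules [1, Theorems 9 and 10]. Those proofs use only the coincidence and bound effect properties of FV and BV. Local symbols have these properties by (1), and adjoint interpretations leave them unchanged. So both theorems apply here.

### The calculus $\mathsf K$

Write $C,D$ for $\langle c\rangle\top,\langle d\rangle\top$, where $a,b,c,d$ are global. The axioms are available for all variable names and tuple lengths.

**Games.** From [1] we take uniform substitution for formulas and rules, modus ponens, generalization, the axioms

$$\begin{aligned}
\langle x:=f\rangle C&\leftrightarrow\exists x(x=f\wedge C), &\langle ?q\rangle p&\leftrightarrow q\wedge p,\\
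\langle a\cup b\rangle C&\leftrightarrow\langle a\rangle C\vee\langle b\rangle C, &\langle a;b\rangle C&\leftrightarrow\langle a\rangle\langle b\rangle C,\\
\langle a^*\rangle C&\leftrightarrow C\vee\langle a\rangle\langle a^*\rangle C, &\langle a^d\rangle C&\leftrightarrow\neg\langle a\rangle\neg C,
\end{aligned}$$

and the rules

$$\mathrm{M}\ \frac{C\to D}{\langle a\rangle C\to\langle a\rangle D}\qquad\qquad
\mathrm{FP}\ \frac{C\vee\langle a\rangle D\to D}{\langle a^*\rangle C\to D}.$$

**First-order reasoning.** This is left implicit in [1]. We take the rule of replacement of provably equivalent subformulas, and the axioms

$$C\to\exists x\,C,\qquad \forall x(C\to D)\to(\exists x\,C\to\exists x\,D),\qquad x=y\wedge\exists x(x=y\wedge C)\to C.$$

The last is a substitution-free equality axiom in Tarski's style, for distinct $x,y$.

We also take all *elementary* formulas as axioms. These are the differential-free first-order formulas that follow logically from the axioms of real closed fields. They form a recursively enumerable set.

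**Monotonicity.**

$$\forall x\,(p(x)\to q(x))\to(\langle a\rangle p(x)\to\langle a\rangle q(x)).\tag{Mon}$$

This is valid because its premise implies $[\![p(x)]\!]\subseteq[\![q(x)]\!]$.

**Solutions.** Let Max be a first-order formula in the symbols $s,f$ and the free variables $x$, binding neither $x$ nor $x'$, which says in $\varepsilon$–$\delta$ terms:

> $s$ is the graph of a function $u:[0,T)\to\mathbb R^{|x|}$, where $0<T\le\infty$, such that $u(0)=x$, $\dot u=f(u)$, and $u$ is unbounded if $T<\infty$.

Since $f$ is smooth, Max holds exactly when $s$ is the graph of the unique maximal forward solution from $x$. Hence the following axiom is valid:

$$\begin{aligned}\mathrm{Max}\to\Big(&\langle x'=f(x)\,\&\,q(x,x')\rangle p(x,x')\leftrightarrow{}\\
&\exists r\exists y\,\big(s(r,y)\wedge p(y,f(y))\wedge\forall t\forall w\,(t\le r\wedge s(t,w)\to q(w,f(w)))\big)\Big).\end{aligned}\tag{Sol}$$

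It is the usual solution axiom, with its side condition written as a formula.

All these axioms are valid and all rules preserve validity, so $\mathsf K$ is sound.

Substituting $c\mapsto{?\chi}$ and replacing $\langle?\chi\rangle\top$ by $\chi$ instantiates $C$, and likewise $D$, by any formula. Applying US to elementary formulas gives all propositional tautologies. It also gives $\exists x\,\chi\to\chi$ whenever $x\notin\mathrm{FV}(\chi)$. We therefore have the usual quantifier laws that do not involve substituting terms.

Until the end of Section 5, $\vdash$ denotes provability in $\mathsf K$ from valid first-order sentences.

## 3. Naming formulas

Fix the local formula $\varphi$ to be proved. Set aside infinitely many *reserved* variables, and infinitely many predicate symbols of each arity, called *names*. Choose them outside $\varphi$ and its footprints, and leave infinitely many others available. From now on all formulas are local.

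- A formula is *ordinary* if it contains no name and has no free reserved variable.
- A formula is *clean* if it contains no reserved variable. It may contain names.
- A formula or game is *pure* if it contains neither names nor reserved variables.

For each ordinary $\chi$, with free variables $z$, choose a separate name $P_\chi$ and write $\overline\chi$ for the atom $P_\chi(z)$. Define the substitution

$$\sigma:\quad P_\chi(\cdot)\ \mapsto\ \exists v\,\big(v=\cdot\wedge\exists z\,(z=v\wedge\chi)\big),$$

where $v$ is a tuple of reserved variables. Each application uses only a finite part of $\sigma$.

The replacements have no free variables, and only reserved variables are bound at their dots. So $\sigma A$ is defined for every clean $A$. It is ordinary and has the same free variables as $A$.

For clean $A$, write $\Vdash A$ for $\vdash\sigma A$. By US, $\vdash A$ implies $\Vdash A$. Since $\sigma$ commutes with the operators, $\Vdash$ is closed under modus ponens, generalization and replacement.

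**Lemma 4.** For ordinary $\chi$, we have $\vdash\sigma\overline\chi\leftrightarrow\chi$.

*Proof.* Put $\chi_1\equiv\exists z(z=v\wedge\chi)$. The axiom $C\to\exists x\,C$ gives $z=v\wedge\chi\to\chi_1$.

Conversely, rewrite $\chi_1$ as $\exists z_1(z_1=v_1\wedge\exists z_2(z_2=v_2\wedge\cdots\chi))$. Under the assumption $z=v$, the equality axiom removes these quantifiers one at a time. Thus $\vdash v=z\to(\chi\leftrightarrow\chi_1)$.

The variables $v$ are not free in $\chi$, and $\exists v(v=z)$ is elementary. Hence $\vdash\chi\leftrightarrow\exists v(v=z\wedge\chi_1)$, as required. ∎

**Lemma 5.** Let $\chi,\psi$ be ordinary, let $A$ be clean, let $x$ be unreserved, and let $\alpha$ and $x:=\theta$ be pure games.

1. $\vdash\chi\to\psi$ if and only if $\Vdash\overline\chi\to\overline\psi$.
2. $\Vdash\overline{\sigma A}\leftrightarrow A$.
3. $\Vdash\overline{\neg\chi}\leftrightarrow\neg\overline\chi$, $\ \Vdash\overline{\chi\wedge\psi}\leftrightarrow\overline\chi\wedge\overline\psi$, and $\Vdash\overline{\exists x\,\chi}\leftrightarrow\exists x\,\overline\chi$.
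4. $\Vdash\overline{\langle\alpha\rangle\chi}\leftrightarrow\langle\alpha\rangle\overline\chi$.
5. $\Vdash\overline{\langle x:=\theta\rangle\chi}\leftrightarrow\overline\chi[x\mapsto\theta]$, where $\theta$ replaces $x$ in the arguments of the atom.

*Proof.* For 1–4, apply $\sigma$ and use Lemma 4 and replacement.

For 5, the assignment axiom and the elementary formula $\exists x(x=f\wedge p(x))\leftrightarrow p(f)$ give $\vdash\langle x:=f\rangle p(x)\leftrightarrow p(f)$. Substitute $f\mapsto\theta$ and $p(\cdot)\mapsto\overline\chi[x\mapsto\cdot]$. There is no clash, since $f$ is under no binder and $x$ is not free in the replacement for $p$. Now use 4. ∎

Neither lemma uses the oracle.

### Certified statements

A *constraint* is a formula of one of two kinds:

- a clean first-order formula $A$ with $\Vdash A$;
- a *link* $\overline{\langle a\rangle\chi}\leftrightarrow\langle a\rangle\overline\chi$, where $a$ is a game symbol of $\varphi$ and $\chi$ is ordinary.

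A *model* of a set of constraints is an interpretation in which they hold in all states. A statement about an interpretation is *certified* if it holds in every model of some **finite** set of constraints. Any mathematical consequence of finitely many certified statements is certified.

The next lemma is the only place where the oracle is used.

**Lemma 6.** Let $B$ be clean and first-order. If it is certified that $B$ holds in all states, then $\Vdash B$.

*Proof.* Take a finite set of constraints that certifies this, and let $T$ be its first-order part. We first replace the links by first-order constraints.

Consider the links for one symbol $a$, with footprint $x$. Write them as

$$\Lambda_i(u)\ \equiv\ Y_i(x,u)\leftrightarrow\langle a\rangle X_i(x,u)\qquad(1\le i\le m).$$

Here $X_i,Y_i$ are atoms, and $u$ lists all their variables outside $x$. Let $w$ be a fresh unreserved copy of $u$. Since $a$ binds only $x$, US applied to Mon gives

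$$\vdash\forall x\,(X_i(x,u)\to X_j(x,w))\to(\langle a\rangle X_i(x,u)\to\langle a\rangle X_j(x,w)).\tag{2}$$

It also gives (2) with $u$ and $w$ exchanged. Taking $i=j$ in both, and using the elementary equality laws for $X_j$ and $Y_j$, we get

$$\vdash u=w\to(\Lambda_j(u)\to\Lambda_j(w)).$$

By Lemma 5(4), $\Vdash\Lambda_j(u)$. Hence $\Vdash u=w\to\Lambda_j(w)$. As $u$ is not free in $\sigma\Lambda_j(w)$, it follows that $\Vdash\Lambda_j(w)$. Together with (2), this yields $\Vdash M_{ij}$ for the first-order formulas

$$M_{ij}\ \equiv\ \forall x\,(X_i(x,u)\to X_j(x,w))\to(Y_i(x,u)\to Y_j(x,w)).$$

Let $T'$ consist of $T$ and these formulas, for all game symbols concerned.

Take any model of $T'$. For a value $e$ of $u$, let $X_i^e,Y_i^e\subseteq\mathbb R^{|x|}$ be the sets defined by the two atoms. Reinterpret $a$ by the monotone operator

$$G(Z)=\bigcup\{Y_i^e:\ i,e\text{ such that }X_i^e\subseteq Z\}.$$

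Then $G(X_j^e)\supseteq Y_j^e$ by definition, and $G(X_j^e)\subseteq Y_j^e$ by the formulas $M_{ij}$. So the links for $a$ hold. Do this for each game symbol.

The resulting interpretation satisfies the original constraints, so $B$ holds in all its states. Reinterpreting game symbols does not affect first-order formulas. Thus $B$ already held in all states of the given model of $T'$.

Writing $\forall$ for universal closure, we conclude that the first-order sentence

$$\Big(\bigwedge_{A\in T'}\forall A\Big)\to\forall B\tag{3}$$

is valid. Take it from the oracle and apply US with $\sigma$. Since $\Vdash\forall A$ for every $A\in T'$, we obtain $\Vdash B$. ∎

## 4. Describing least fixpoints in first-order terms

### Natural numbers and sequences

Put $\nu\equiv\langle(?n\ge1;\,n:=n-1)^*\rangle\,n=0$, and let $N$ be its name. Let

$$\mathrm{Nat}(N)\ \equiv\ \forall n\,\big(N(n)\leftrightarrow n=0\vee(n\ge1\wedge N(n-1))\big).$$

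**Lemma 7.** We have $\Vdash\mathrm{Nat}(N)$, without use of the oracle. Hence it is certified that $N$ denotes $\mathbb N$.

*Proof.* The game axioms give $\vdash\nu\leftrightarrow n=0\vee(n\ge1\wedge\langle n:=n-1\rangle\nu)$. Now apply Lemma 5.

In a model of $\mathrm{Nat}(N)$, the only element of $N$ below $1$ is $0$. Induction on $\lfloor n\rfloor$ then determines $N$ on $[1,\infty)$. ∎

We recall the standard coding in $(\mathbb R,+,\cdot,\ge,\mathbb N)$. All arithmetical relations on $\mathbb N$ are definable there. In particular, so are exponentiation, a pairing function $\pi$, and an enumeration $(q_j)$ of $\mathbb Q$. A real $c$ codes the set

$$A_c=\{k\in\mathbb N:\lfloor4^{k+1}c\rfloor\text{ is odd}\}.$$

Every $A\subseteq\mathbb N$ is coded by $\sum_{k\in A}4^{-k-1}$. Put $(c)_i=\sup\{q_j:\pi(i,j)\in A_c\}$ if this is a real number, and $(c)_i=0$ otherwise. The function $(c,i)\mapsto(c)_i$ is definable, and every sequence of reals has the form $((c)_i)_{i\in\mathbb N}$.

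So when $N$ denotes $\mathbb N$, first-order formulas can quantify over infinite sequences of real tuples. They can also quantify over continuous functions on an interval $[0,t]$, since these are determined by their values at the rational multiples of $t$.

### Stage comparison

The following is the form of the Moschovakis–Sato argument that we need. The relation $\prec$ is not assumed to be well-founded, or to be the least solution of its equation.

**Lemma 8.** Let $\Gamma$ be a monotone operator on the subsets of a set $E$, with least fixpoint $\mu\Gamma$. Let $\prec$ be a relation on $E$, and put $L_e=\{d:d\prec e\}$. Suppose that for all $d,e$,

$$d\prec e\iff e\notin\Gamma(\{c:d\notin\Gamma(L_c)\}).\tag{4}$$

Then $e\in\mu\Gamma$ if and only if there is no infinite sequence $e=e_0,e_1,\dots$ such that

$$\text{for every }i:\qquad e_{i+1}\prec e_i\quad\text{or}\quad e_i\notin\Gamma(L_{e_i}).\tag{5}$$

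*Proof.* Define the stages $\Gamma^\xi=\Gamma(\Gamma^{<\xi})$, where $\Gamma^{<\xi}=\bigcup_{\eta<\xi}\Gamma^\eta$. They increase, and their union is $\mu\Gamma$. Let $r(e)$ be the least $\xi$ with $e\in\Gamma^\xi$, or $\infty$ if there is none.

We claim that $d\prec e\iff r(d)<r(e)$ whenever $\xi=\min(r(d),r(e))<\infty$. We use induction on $\xi$. The induction hypothesis gives:

- (i) if $r(c)<\xi$, then $L_c=\Gamma^{<r(c)}$;
- (ii) if $r(c)\ge\xi$, then $L_c\supseteq\Gamma^{<\xi}$.

Let $H=\{c:d\notin\Gamma(L_c)\}$. Since $r(d)\ge\xi$, (i) gives $H\supseteq\Gamma^{<\xi}$.

If $r(e)=\xi$, then $e\in\Gamma(H)$. So $d\not\prec e$ by (4), as claimed.

Otherwise $r(d)=\xi<r(e)$. By (ii), $d\in\Gamma(L_c)$ whenever $r(c)\ge\xi$. Hence $H=\Gamma^{<\xi}$ and $e\notin\Gamma(H)$. So $d\prec e$ by (4). This proves the claim.

Now let $e\in\mu\Gamma$. The claim gives $L_e=\Gamma^{<r(e)}$, and therefore $e\in\Gamma(L_e)$. A sequence (5) starting in $\mu\Gamma$ would thus have strictly decreasing ordinal ranks, which is impossible.

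Let $e\notin\mu\Gamma$. If $e\notin\Gamma(L_e)$, then $e$ may serve as its own successor in (5). If $e\in\Gamma(L_e)$, monotonicity gives $L_e\not\subseteq\mu\Gamma$, so some $d\prec e$ lies outside $\mu\Gamma$. In either case $e$ has a permitted successor outside $\mu\Gamma$. Iterating gives a sequence (5). ∎

## 5. Proof of Theorem 1

For ordinary $\chi$, write $|\chi|=[\![\overline\chi]\!]$ for the set of states denoted by its name. It depends only on the variables in $\mathrm{FV}(\chi)$.

By Lemma 5, each provable implication $\chi\to\psi$ gives a certified inclusion $|\chi|\subseteq|\psi|$. Each instance of the statement that $|\cdot|$ commutes with $\neg$, $\wedge$ and $\exists$ is certified as well.

**Proposition 9.** For every pure formula $\psi$, pure game $\alpha$ and ordinary formula $\chi$, the following statements are certified:

$$\text{(F)}\quad|\psi|=[\![\psi]\!],\qquad\qquad\text{(G)}\quad|\langle\alpha\rangle\chi|=[\![\alpha]\!](|\chi|).$$

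*Proof.* We use simultaneous structural induction on $\psi$ and $\alpha$. Statement (G) is proved for all ordinary $\chi$, however complex. The certifying finite set may depend on $\chi$.

**Formulas.** For atomic $\psi$ we have $\sigma\psi=\psi$, so Lemma 5(2) applies. Connectives and quantifiers follow from Lemma 5(3). For $\langle\alpha\rangle\psi$, combine (G) for $\alpha$ with (F) for $\psi$.

**Game symbols and assignments.** For a game symbol, (G) is a link. For an assignment, it is Lemma 5(5).

**Tests, choice, composition and duality.** The game axioms certify

$$\begin{aligned}
|\langle?\psi\rangle\chi|&=|\psi|\cap|\chi|,&
|\langle\alpha\cup\beta\rangle\chi|&=|\langle\alpha\rangle\chi|\cup|\langle\beta\rangle\chi|,\\
|\langle\alpha;\beta\rangle\chi|&=|\langle\alpha\rangle\langle\beta\rangle\chi|,&
|\langle\alpha^d\rangle\chi|&=|\langle\alpha\rangle\neg\chi|^{c}.
\end{aligned}$$

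The induction hypotheses give (G) in each case.

**Differential equations.** Let $\alpha$ be $x'=\theta\,\&\,\psi$. Lemma 4 and replacement give

$$\Vdash\overline{\langle\alpha\rangle\chi}\leftrightarrow\langle x'=\theta\,\&\,\overline\psi\rangle\overline\chi.\tag{6}$$

By Section 4, there is a clean first-order formula $S(t,y)$ with the following meaning when $N$ denotes $\mathbb N$: we have $t\ge0$, and some solution of the differential equation on $[0,t]$ leads from $x$ to $y$.

Take Sol with fresh unreserved quantified variables, and substitute

$$f\mapsto\theta[x\mapsto\cdot],\qquad p\mapsto\overline\chi[(x,x')\mapsto\cdot],\qquad q\mapsto\overline\psi[(x,x')\mapsto\cdot],\qquad s\mapsto S(\cdot,\cdot).$$

There is no clash. The first three replacements contain neither $x$ nor $x'$, and $s$ never occurs where these are bound.

Combining the result with (6) gives a first-order constraint

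$$\mathrm{Max}'\to\big(\overline{\langle\alpha\rangle\chi}\leftrightarrow B\big),$$

where $\mathrm{Max}'$ and $B$ are the instances of Max and of the right-hand side of Sol.

It is certified that $N$ denotes $\mathbb N$ and, by induction, that $|\psi|=[\![\psi]\!]$. When both hold, $\mathrm{Max}'$ is true in all states and $B$ defines $[\![\alpha]\!](|\chi|)$. This proves (G).

**Repetition.** Assume (G) for $\alpha$ and all ordinary postconditions. Fix an ordinary $\chi$.

*Step 1: the operator.* Let $x$ be a nonempty tuple of $k$ unreserved variables containing $\mathrm{Var}(\alpha)\cup\mathrm{FV}(\chi)$. Let $y$ be a fresh unreserved copy of $x$.

The game $\alpha$ reads and writes only $x$. By the coincidence and bound effect lemmas [1, Lemmas 3 and 4], in each interpretation $[\![\alpha]\!]$ has the form (1) for some monotone operator $G_\alpha$.

Identify sets of states that depend only on $x$ with subsets of $\mathbb R^k$, and put

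$$\Gamma(Z)=|\chi|\cup G_\alpha(Z).$$

Every stage of the fixpoint iteration for $[\![\alpha^*]\!](|\chi|)$ depends only on $x$. Hence $[\![\alpha^*]\!](|\chi|)=\mu\Gamma$. We must certify that $|\langle\alpha^*\rangle\chi|=\mu\Gamma$.

*Step 2: the race.* Put

$$\gamma\equiv(?\chi;(?\bot)^d)\cup\alpha.$$

For every $\psi$, the game axioms give $\vdash\langle\gamma\rangle\psi\leftrightarrow\chi\vee\langle\alpha\rangle\psi$.

Let $\mathrm{sw}$ be the game that swaps $x$ and $y$, by running $x_i:=x_i+y_i;\ y_i:=x_i-y_i;\ x_i:=x_i-y_i$ for each $i$.

For ordinary $\psi$ with free variables among $x,y$, regard $|\psi|$ as a set of pairs $(d,e)$ of values of $(x,y)$. By (G) for $\alpha$ and for assignments, the following are certified:

$$\begin{aligned}
|\langle\gamma\rangle\psi|&=\{(d,e):d\in\Gamma(\{c:(c,e)\in|\psi|\})\},\\
|\langle\mathrm{sw}\rangle\psi|&=\{(d,e):(e,d)\in|\psi|\}.
\end{aligned}\tag{7}$$

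Define the ordinary formula

$$\rho\equiv\langle(\mathrm{sw};\gamma^d;\mathrm{sw};\gamma)^*\rangle\bot.$$

Write $d\prec e$ for $(d,e)\in|\rho|$, and define $L_e$ as in Lemma 8. We do not apply the induction hypothesis to this new loop. We only unfold it once:

$$\vdash\rho\leftrightarrow\langle\mathrm{sw}\rangle\neg\langle\gamma\rangle\neg\langle\mathrm{sw}\rangle\langle\gamma\rangle\rho.$$

Working from the inside out, (7) certifies

$$\begin{aligned}
|\langle\gamma\rangle\rho|&=\{(d,e):d\in\Gamma(L_e)\},\\
|\neg\langle\mathrm{sw}\rangle\langle\gamma\rangle\rho|&=\{(d,e):e\notin\Gamma(L_d)\},\\
|\neg\langle\gamma\rangle\neg\langle\mathrm{sw}\rangle\langle\gamma\rangle\rho|&=\{(d,e):d\notin\Gamma(\{c:e\notin\Gamma(L_c)\})\},\\
|\rho|&=\{(d,e):e\notin\Gamma(\{c:d\notin\Gamma(L_c)\})\}.
\end{aligned}$$

The last line is equation (4).

*Step 3: a first-order definition of $\mu\Gamma$.* By the first of these four lines, $e\in\Gamma(L_e)$ is equivalent to $(e,e)\in|\langle\gamma\rangle\rho|$. So, using $N$ and the names of $\rho$ and $\langle\gamma\rangle\rho$, we can write a clean first-order formula $\Delta(x)$ saying that no sequence (5) starts at $x$. Lemmas 7 and 8 certify that $[\![\Delta]\!]=\mu\Gamma$.

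Let $\delta$ be the ordinary formula $\sigma\Delta$. By Lemma 5(2), it is certified that $|\delta|=\mu\Gamma$.

*Step 4: the two inclusions.* By (7), it is certified that

$$|\langle\gamma\rangle\delta|=\Gamma(\mu\Gamma)=|\delta|.$$

Lemma 6 and Lemma 5(1) turn this into a proof of $\langle\gamma\rangle\delta\to\delta$. Thus $\vdash\chi\vee\langle\alpha\rangle\delta\to\delta$. Rule FP gives $\vdash\langle\alpha^*\rangle\chi\to\delta$, which certifies

$$|\langle\alpha^*\rangle\chi|\subseteq\mu\Gamma.$$

Conversely, the iteration axiom gives $\vdash\langle\gamma\rangle\langle\alpha^*\rangle\chi\to\langle\alpha^*\rangle\chi$. With (7), this certifies

$$\Gamma(|\langle\alpha^*\rangle\chi|)\subseteq|\langle\alpha^*\rangle\chi|.$$

Hence $\mu\Gamma\subseteq|\langle\alpha^*\rangle\chi|$ is certified too. This proves (G) for $\alpha^*$. ∎

**Proof of Theorem 1.** Soundness was shown in Section 2. Suppose that $\varphi$ is valid. By (F), it is certified that $\overline\varphi$ holds in all states. Lemma 6 gives $\Vdash\overline\varphi$, and Lemma 4 gives $\vdash\varphi$.

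The construction is effective. Every case of Proposition 9 specifies its finite set of constraints and their derivations. The only oracle sentences are instances of (3). Those used in Step 4 are valid whether or not $\varphi$ is. The final one, with $B=\overline\varphi$, can be written down for any $\varphi$, and it is valid if $\varphi$ is.

Let $\Phi$ be the conjunction of these finitely many sentences. We have computed a derivation of $\varphi$ from $\Phi$, and $\Phi$ is valid if $\varphi$ is. The converse follows from soundness. ∎

The construction also shows that $\Phi$ is polynomial whenever $\varphi$ is.

## 6. Proofs of Theorems 2 and 3

### Theorem 2: sufficiency

By Theorem 1, it suffices to derive each valid polynomial first-order sentence $\Phi$ from the smaller oracle. In the substitutions below, we choose the bound variables of replacements fresh, so that no clash occurs.

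**(a)** We use the standard definitional extension. For each subformula $B$ of $\Phi$, introduce a new predicate symbol $Q_B$ whose arguments are the free variables of $B$. Let Def be the conjunction of the universal closures of

$$Q_B\leftrightarrow B\ \ (B\text{ atomic}),\qquad Q_{\neg B}\leftrightarrow\neg Q_B,$$

$$Q_{B\wedge B'}\leftrightarrow Q_B\wedge Q_{B'},\qquad Q_{\exists xB}\leftrightarrow\exists x\,Q_B.$$

Def is logically equivalent to a $\forall^*\exists^*$ sentence. So the valid sentence $\mathrm{Def}\to Q_\Phi$ is logically equivalent to an $\exists^*\forall^*$ sentence, and is therefore derivable. Substituting $B$ for each $Q_B$ gives a sentence logically equivalent to $\Phi$.

**(b)** Let $P_1,\dots,P_m$ be the predicate symbols of $\Phi$, with arities $k_1,\dots,k_m$. Let $N,U$ be fresh unary symbols. For $z\in\mathbb R^{k_i}$, put $z_0=i$, and assign to $z$ the number

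$$c=-1+\sum_{k\in A}4^{-k-1},\qquad\text{where }A=\{\pi(l,j):0\le l\le k_i,\ q_j<z_l\}.$$

These $m$ maps are injective, have disjoint ranges, and take negative values. When $N$ denotes $\mathbb N$, their graphs are defined by first-order formulas $J_i(z,c)$ that specify the base-4 digits of $c+1\in[0,1)$.

Let $\mathrm{Inj}(N)$ say that the $J_i$ are graphs of total functions with these three properties, and that $N$ contains no negative number. Then $\mathrm{Nat}(N)\to\mathrm{Inj}(N)$ is an oracle sentence.

Form $\Phi'$ from $\Phi$ by replacing each $P_i(z)$ by $\exists c(J_i(z,c)\wedge U(c))$, and then each $N(n)$ by $n\ge0\wedge U(n)$. The sentence $\Phi'$ is valid and its only predicate symbol is $U$. So it is an oracle sentence too. Apply US with

$$U(\cdot)\mapsto N(\cdot)\vee\bigvee_i\exists z\,(J_i(z,\cdot)\wedge P_i(z)),$$

and call the result $\Phi''$.

Assuming $\mathrm{Inj}(N)$, the instance of $n\ge0\wedge U(n)$ is equivalent to $N(n)$. The formula that replaced $P_i(z)$ is then equivalent to $P_i(z)$. This argument works in any real closed field, so $\mathrm{Inj}(N)\wedge\Phi''\to\Phi$ is elementary.

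We have thus derived $\mathrm{Nat}(N)\to\Phi$. Finally, substitute for $N$ the replacement that $\sigma$ assigns to the name of $\nu$. This leaves $\Phi$ unchanged. By Lemma 7, it turns the premise into a theorem of $\mathsf K$.

### Theorem 2: optimality

We show that both excluded oracles are $\Pi^1_1$ sets. The one without predicate symbols is decidable by Tarski's theorem.

Consider $\forall x\exists y\,B(x,y)$ with $B$ polynomial and quantifier-free, and fix a value $d$ of $x$. Treat the statements $P(r)$, for predicate symbols $P$ and real tuples $r$, as propositional variables. By propositional compactness, $\exists y\,B(d,y)$ holds in all interpretations if and only if some finite disjunction

$$B(d,e_1)\vee\dots\vee B(d,e_m)$$

is a tautology.

For fixed $m$, the existence of such $e_1,\dots,e_m$ is expressed by a computable formula $\psi_m(d)$ without predicate symbols. It runs through the finitely many truth assignments to the predicate atoms. For each, it requires the disjunction to hold if that assignment agrees on atoms with the same symbol and equal arguments. By quantifier elimination, we may take $\psi_m$ quantifier-free.

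The sentence is therefore valid if and only if $\forall d\,\exists m\in\mathbb N\ \psi_m(d)$. This is a $\Pi^1_1$ condition.

Since $\mathsf K$ is recursively enumerable, its theorems relative to a $\Pi^1_1$ oracle form a $\Pi^1_1$ set. However, $\nu$ defines $\mathbb N$, and reals code its subsets. So truth in second-order arithmetic reduces to validity of polynomial dGL formulas, even without uninterpreted symbols. That truth set is not $\Pi^1_1$. As the calculus is sound, it cannot be complete relative to either oracle. ∎

### Theorem 3

Uniform substitution remains sound for differential games, and the coincidence and bound effect lemmas still hold [1, Section 4]. As there, the bound variables of a differential game include its controls and their differential variables.

In the definition of a constraint, allow clean $L_c$-formulas in place of first-order formulas. Lemma 6 then holds with the $L_c$ oracle, by the same proof, because reinterpreting game symbols does not affect $L_c$-formulas.

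Formula (6) is now itself a constraint. Together with (F) for the domain, it gives (G) for differential equations without Sol. For a differential game, the formula of Lemma 5(4) is a constraint and gives (G) directly. The other cases of Proposition 9 and the proof of Theorem 1 are unchanged. ∎

## 7. Two remarks

**Game symbols acting on infinitely many variables.** This case lies outside the finite-variable setting of [1], but one further rule covers it. Suppose that the game symbols of $\varphi$ are global. Let $x$ list the variables occurring in $\varphi$ and their differential variables, and let $h$ be one more variable. Form $\varphi^\circ$ by giving every game symbol the footprint $(x,h)$.

The relevant state spaces for $\varphi$ and $\varphi^\circ$ both have the form $\mathbb R^{|x|}\times H$, where $H$ has the cardinality of the continuum. Every construct of $\varphi$ other than a game symbol ignores and preserves the second component. A bijection between the second components therefore transports interpretations in both directions and preserves truth.

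So $\varphi$ is valid if and only if $\varphi^\circ$ is. Adding the sound rule "from $\varphi^\circ$ infer $\varphi$" extends Theorem 1 to these formulas.

**The role of the reals.** The analogue of Theorem 1 over $\mathbb N$ fails for every sound effective calculus. There, first-order validity with uninterpreted predicates is $\Pi^1_1$. Game logic, however, can state that a given recursive tree is ill-founded, which is a $\Sigma^1_1$-complete property. Our proof works over $\mathbb R$ because one real number can code an entire infinite descending sequence.
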